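\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin = 2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Hardy-Lieb-Thirring Inequalities for Fractional Pauli Operators\\
via the Maximal Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Bley and Fournais on the sum of the negative eigenvalues of $|\sigma\cdot p_A|^{2s} - C_s/|x|^{2s} + V$ in three dimensions, where $0 < s \leq 1$ and $C_s$ is the sharp Hardy constant. An elementary resolvent estimate shows that, up to an error of finite trace, the spin costs no more than the scalar potential $-6b^s$, where $b$ is the Hardy-Littlewood maximal function of the field strength $|B|$. The bounds then follow from their spinless counterpart in a few lines, without localization or a choice of gauge. The result is also slightly stronger: for $1/2 \leq s \leq 1$ the eigenvalue sum is controlled by $\int V_-^{1 + 3/(2s)} + (\int |B|^2)^{2s}$, and the term coupling $B$ to $V$ is not needed.
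\end{abstract}

\section{Introduction}
\subsection{Brief Review of the Spinless Inequalities}
Let $A \in L^2_{\mathrm{loc}}(\R^3; \R^3)$ be a vector potential, $p_A = -i\nabla - A$, and $t_- = \max(0, -t)$. The inequalities of Lieb and Thirring \cite{LT}, in their magnetic version, state that for $\gamma > 0$ and $U \geq 0$,
\begin{gather}
\Tr\,(p_A^2 - U)_-^{\gamma} \leq L_{\gamma}\int_{\R^3}U^{\gamma + 3/2}\,dx.
\label{LT}
\end{gather}
Ekholm and Frank \cite{EF} discovered that, for $A = 0$, such a bound survives the subtraction of the critical potential $1/(4|x|^2)$. Fractional powers and magnetic fields were then included by Frank, Lieb and Seiringer \cite{FLS}, and Frank \cite{F} gave a short proof of the following statement. In it, $C_s = 2^{2s}\,\Gamma((3 + 2s)/4)^2/\Gamma((3 - 2s)/4)^2$ is the largest constant for which $(-\Delta)^s \geq C_s/|x|^{2s}$.

\begin{theorem}[Spinless Hardy-Lieb-Thirring Inequality, {\cite[Theorem 1.1]{F}}]
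\label{theorem.spinless}
For $0 < s \leq 1$ and $\gamma > 0$ there is a constant $L_{\gamma, s}$ such that, for all $A \in L^2_{\mathrm{loc}}(\R^3; \R^3)$ and $0 \leq U \in L^{\gamma + 3/(2s)}(\R^3)$,
\begin{gather}
\Tr\left(|p_A|^{2s} - \frac{C_s}{|x|^{2s}} - U\right)_-^{\gamma} \leq L_{\gamma, s}\int_{\R^3}U^{\gamma + 3/(2s)}\,dx.
\label{HLT}
\end{gather}
\end{theorem}

The case $s = 1$ contains \eqref{LT}. We let these scalar operators act componentwise on $L^2(\R^3; \mathbb{C}^2)$, which only doubles the constants.

\subsection{Spin and the Pauli Operator}
For a particle of spin $1/2$ the kinetic energy is $(\sigma\cdot p_A)^2 = p_A^2 - \sigma\cdot B$, where $\sigma$ denotes the three Pauli matrices and $B = \nabla\times A$. This operator can have zero modes \cite{LY}. Both the diamagnetic inequality and the Hardy inequality therefore fail for it, and any analog of \eqref{HLT} has to involve $B$. Without the Hardy term, and for $s = 1$, a bound in terms of the field energy $\int |B|^2$ is due to Lieb, Loss and Solovej \cite{LLS}. A local relativistic bound with a subcritical Coulomb singularity was found by Erd\H{o}s, Fournais and Solovej \cite{EFS}.

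The critical problem was solved by Bley and Fournais. Their main result \cite[Theorem 1.1]{BF} is that, for $1/2 \leq s \leq 1$,
\begin{align}
&\Tr\left(|\sigma\cdot p_A|^{2s} - \frac{C_s}{|x|^{2s}} + V\right)_-\nonumber\\
&\qquad\leq K_s\left[\int V_-^{1 + 3/(2s)} + \left(\int |B|^2\right)^{2s} + \left(\int |B|^2\right)^{3/4}\left(\int V_-^4\right)^{1/4}\right].
\label{BF}
\end{align}
Their second result \cite[Theorem 1.2]{BF} bounds the same trace, for all $0 < s \leq 1$, by a multiple of $\int V_-^{1 + 3/(2s)} + \int |B|^{s + 3/2}$. They later used the case $s = 1/2$ to derive the magnetic Scott correction at critical coupling \cite{BF2}. We know of no earlier proof of these bounds other than the one in \cite{BF}, and our aim is to give a simpler one.

\subsection{Main Results}
Both bounds are special cases of one inequality.

\begin{theorem}[Pauli-Hardy-Lieb-Thirring Inequality for Fields in $L^r$]
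\label{theorem.main}
Let $0 < s \leq 1$ and $3/2 < r \leq s + 3/2$. There is a constant $K_{s, r}$ such that, for all $A \in L^2_{\mathrm{loc}}(\R^3; \R^3)$ with $B = \nabla\times A \in L^r$ and all real $V \in L^1_{\mathrm{loc}}(\R^3)$,
\begin{gather}
\Tr\left(|\sigma\cdot p_A|^{2s} - \frac{C_s}{|x|^{2s}} + V\right)_- \leq K_{s, r}\left[\int_{\R^3}V_-^{1 + 3/(2s)}\,dx + \left(\int_{\R^3}|B|^r\,dx\right)^{2s/(2r - 3)}\right].
\label{main}
\end{gather}
\end{theorem}

The choice $r = s + 3/2$ gives \cite[Theorem 1.2]{BF}. The choice $r = 2$ is allowed exactly when $s \geq 1/2$, and gives the following.

\begin{corollary}[Bound in Terms of the Field Energy]
\label{corollary.energy}
For every $1/2 \leq s \leq 1$, inequality \eqref{BF} holds, even with its last term deleted.
\end{corollary}

\subsection{The Strategy of Proof and the Tools Used}
Let $b$ be the centered Hardy-Littlewood maximal function of the field strength,
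\begin{gather}
b(x) \equiv \sup_{\rho > 0}\frac{3}{4\pi\rho^3}\int_{|x - y| < \rho}|B(y)|\,dy.
\end{gather}
We shall prove that
\begin{gather}
\Tr\left(|\sigma\cdot p_A|^{2s} - |p_A|^{2s} + 6b^s\right)_- \leq 2\Tr\left(p_A^2 - 2|B|\right)_-^s.
\label{comparison}
\end{gather}
This is a substitute, for fractional powers, for the obvious inequality $(\sigma\cdot p_A)^2 \geq p_A^2 - |B|$. The coefficient of $|p_A|^{2s}$ in \eqref{comparison} is exactly one, so all of the kinetic energy remains available for the critical Hardy term. Since $6b^s$ is an ordinary potential, Theorem \ref{theorem.main} then follows from the spinless inequalities.

As in \cite{BF}, we write the difference of the two fractional powers as an integral over $a > 0$ of $((\sigma\cdot p_A)^2 + a)^{-1} - (p_A^2 + a)^{-1}$, and we use the trivial bound $1/a$ for small $a$. In \cite{BF} the threshold for $a$ is a number, determined by $\|B\|_r$, and the error contains a constant. A constant is not an integrable potential, so a localization on infinitely many shells is needed. Near the origin a second comparison then removes $A$, and a remainder term in Hardy's inequality \cite{SSS, F} absorbs the errors. The outer region is treated with the Birman-Koplienko-Solomyak inequality and an extension of the running energy scale method of \cite{LLS}. Here the threshold is instead the \emph{function} $a = b(x)$. The error is then integrable to the right power, and none of these further steps is needed.

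Splitting an integral at a scale set by the maximal function is a device of Hedberg \cite{H}. Effective fields obtained by averaging $|B|$ appear in the Lieb-Thirring bounds for the non-relativistic Pauli operator of Bugliaro, Fefferman, Fr\"ohlich, Graf and Stubbe \cite{BFFGS} and of Shen \cite{Sh}. The form of \eqref{comparison} was suggested by the Birman-Koplienko-Solomyak inequality $\Tr\,(X^s - Y^s)_- \leq \Tr\,(X - Y)_-^s$ \cite{BKS, LSS}. That inequality gives no information here, since $\sigma\cdot B$ is not compact.

We use three known results. The first is Theorem \ref{theorem.spinless}, which involves no spin. It is also an input in \cite{BF}, where it is applied with $\gamma = 1$, and with $A = 0$ when $s < 1$. We apply it with $0 < \gamma \leq 1$ and general $A$. The second is the diamagnetic inequality \cite{Si}: for $a > 0$ and scalar $f \in L^2(\R^3)$,
\begin{gather}
\left|a(p_A^2 + a)^{-1}f\right| \leq g_a * |f|, \qquad g_a(x) \equiv \frac{a\,e^{-\sqrt{a}|x|}}{4\pi|x|}, \qquad \int_{\R^3}g_a\,dx = 1.
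\label{diamagnetic}
\end{gather}
The third is the maximal theorem \cite[Chapter I, Theorem 1]{St}: for $1 < r < \infty$,
\begin{gather}
\|b\|_r \leq M_r\|B\|_r.
\label{maximal}
\end{gather}

\subsection{The Structure of the Article}
Section \ref{section.estimates} fixes conventions and proves \eqref{comparison}. Section \ref{section.proof} deduces Theorem \ref{theorem.main}.

\section{Main Estimates}
\label{section.estimates}
We work in $L^2(\R^3; \mathbb{C}^2)$, with $A$ and $B$ as in Theorem \ref{theorem.main}, and abbreviate
\begin{gather}
T \equiv p_A^2, \qquad P \equiv (\sigma\cdot p_A)^2 = T - \sigma\cdot B.
\end{gather}
Since $r > 3/2$, the function $|B|$ is infinitesimally form bounded with respect to $T$. Thus $T$ and $P$ are nonnegative self-adjoint operators with the same form domain, and $C_0^{\infty}$ is a form core for both \cite{Si}.

We write $X[\psi]$ for the quadratic form of $X$. Sums of operators and potentials are defined, as usual, through their forms on $C_0^{\infty}$, and
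\begin{gather}
\Tr X_- = \sup\Big\{-\sum_{j = 1}^n X[\psi_j] \,:\, n \geq 0, \ \psi_1, \ldots, \psi_n \in C_0^{\infty} \text{ orthonormal}\Big\}.
\label{variational}
\end{gather}
For a semibounded self-adjoint operator with form core $C_0^{\infty}$, this is the variational principle. For a general form, such as the one on the left of \eqref{comparison}, we take it as the definition. Clearly $\Tr X_-$ is nonincreasing in $X$, and $\Tr\,(X + Y)_- \leq \Tr X_- + \Tr Y_-$.

The maximal function enters through the following observation.

\begin{lemma}[Averaging of the Field]
\label{lemma.averaging}
For $a > 0$ and $f \in L^2(\R^3; \mathbb{C}^2)$,
\begin{gather}
\int_{\R^3}|B|\,\left|(T + a)^{-1}f\right|^2\,dx \leq \frac{1}{a^2}\int_{\R^3}b\,|f|^2\,dx.
\end{gather}
\end{lemma}
\begin{proof}
Applying \eqref{diamagnetic} and Jensen's inequality to each component of $f$ gives $|a(T + a)^{-1}f|^2 \leq g_a * |f|^2$. The left side is therefore at most $a^{-2}\int (g_a * |B|)\,|f|^2\,dx$. As a radially decreasing probability density, $g_a$ is an average of normalized indicator functions of balls centered at the origin. Hence $g_a * |B| \leq b$.
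\end{proof}

The next lemma is the main step.

\begin{lemma}[Estimate on the Difference of Resolvents]
\label{lemma.resolvent}
For $a > 0$, let $D_a \equiv (P + a)^{-1} - (T + a)^{-1}$, and let $N_a$ be the number of eigenvalues of $T - 2|B|$ below $-a/2$, counted with multiplicity. There is an orthogonal projection $\Pi_a$ of rank at most $N_a$ such that
\begin{gather}
aD_a \leq 3\min(1, b/a) + \Pi_a.
\label{resolvent}
\end{gather}
\end{lemma}
\begin{proof}
Let $E$ be the spectral subspace of $T - 2|B|$ for the interval $(-\infty, -a/2)$. Its dimension is $N_a$, which is finite by \eqref{LT}. Let $\chi$ be the indicator function of $\{b \leq a\}$. Given $\psi \in L^2$, put
\begin{gather}
f \equiv \chi\psi, \qquad h \equiv (1 - \chi)\psi, \qquad \eta \equiv (T + a)^{-1}f, \qquad \xi \equiv D_a f.
\end{gather}
Then $\eta + \xi = (P + a)^{-1}f$, so $\eta$ and $\xi$ lie in the common form domain of $T$ and $P$. Since $(f, \xi) = D_a[f]$ is real,
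\begin{align*}
(T + a)[\eta + \xi] &= (f, \eta) + 2D_a[f] + (T + a)[\xi],\\
(P + a)[\eta + \xi] &= (f, \eta) + D_a[f].
\end{align*}
Subtracting, and using $T - P = \sigma\cdot B \leq |B|$, we find
\begin{gather}
D_a[f] + (T + a)[\xi] = (\sigma\cdot B)[\eta + \xi] \leq 2\int_{\R^3}|B||\eta|^2\,dx + 2\int_{\R^3}|B||\xi|^2\,dx.
\label{identity}
\end{gather}

Suppose now that $\xi = D_a\chi\psi$ is orthogonal to $E$, which imposes at most $N_a$ linear conditions on $\psi$. Then $(T - 2|B| + a)[\xi] \geq (a/2)\|\xi\|_2^2$, so \eqref{identity} and Lemma \ref{lemma.averaging} give
\begin{gather}
D_a[f] + \frac{a}{2}\|\xi\|_2^2 \leq \frac{2}{a^2}\int_{\R^3}b\,|f|^2\,dx.
\end{gather}
For $h$ we use only the bound $D_a \leq (P + a)^{-1} \leq 1/a$, which holds because $P \geq 0$. Therefore
\begin{align}
D_a[\psi] &= D_a[f] + 2\,\mathrm{Re}\,(h, \xi) + D_a[h] \leq D_a[f] + \frac{a}{2}\|\xi\|_2^2 + \frac{2}{a}\|h\|_2^2 + \frac{1}{a}\|h\|_2^2\nonumber\\
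&\leq \frac{2}{a^2}\int_{\{b \leq a\}}b\,|\psi|^2\,dx + \frac{3}{a}\int_{\{b > a\}}|\psi|^2\,dx \leq \frac{3}{a}\int_{\R^3}\min(1, b/a)\,|\psi|^2\,dx.
\end{align}

Thus the bounded self-adjoint operator $X \equiv aD_a - 3\min(1, b/a)$ has a nonpositive form on a subspace of codimension at most $N_a$. That subspace meets the range of $\Pi_a \equiv 1_{(0, \infty)}(X)$ only in $0$, so $\Pi_a$ has rank at most $N_a$. Finally $X \leq aD_a \leq 1$, and hence $X \leq \Pi_a$ by the spectral theorem.
\end{proof}

It remains to integrate over $a$.

\begin{theorem}[Removal of the Spin]
\label{theorem.comparison}
For $0 < s \leq 1$ inequality \eqref{comparison} holds, that is,
\begin{gather}
\Tr\left(P^s - T^s + 6b^s\right)_- \leq 2\Tr\left(T - 2|B|\right)_-^s.
\end{gather}
\end{theorem}
\begin{proof}
For $s = 1$ the left side vanishes, since $|B| \leq b$ almost everywhere. Let $0 < s < 1$ and $\kappa \equiv \sin(\pi s)/\pi$, and note that $\kappa \leq \min(s, 1 - s)$. The spectral theorem and the formula $t^s = \kappa\int_0^{\infty}\left[1 - a(t + a)^{-1}\right]a^{s - 1}\,da$, valid for $t \geq 0$, give
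\begin{gather}
T^s[\psi] - P^s[\psi] = \kappa\int_0^{\infty}aD_a[\psi]\,a^{s - 1}\,da, \qquad \psi \in C_0^{\infty}.
\label{representation}
\end{gather}
We sum \eqref{representation} over an orthonormal family $\psi_1, \ldots, \psi_n \in C_0^{\infty}$, insert \eqref{resolvent}, and use $\sum_j \Pi_a[\psi_j] \leq N_a$. The two resulting integrals are
\begin{align}
3\kappa\int_0^{\infty}\min(1, b/a)\,a^{s - 1}\,da &= 3\left(\frac{\kappa}{s} + \frac{\kappa}{1 - s}\right)b^s \leq 6b^s,\\
\kappa\int_0^{\infty}N_a\,a^{s - 1}\,da &= \frac{\kappa}{s}\,2^s\Tr\left(T - 2|B|\right)_-^s \leq 2\Tr\left(T - 2|B|\right)_-^s.
\end{align}
Hence $\sum_j (T^s - P^s - 6b^s)[\psi_j] \leq 2\Tr\,(T - 2|B|)_-^s$, and the claim follows from \eqref{variational}.
\end{proof}

\section{Pauli-Hardy-Lieb-Thirring Inequalities}
\label{section.proof}
\begin{proof}[Proof of Theorem \ref{theorem.main}]
We may assume that $V_- \in L^{1 + 3/(2s)}$. Below, $K$ denotes constants that depend only on $s$ and $r$. With $H \equiv T^s - C_s/|x|^{2s}$ we have, as forms on $C_0^{\infty}$,
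\begin{gather}
P^s - \frac{C_s}{|x|^{2s}} + V \geq \frac{1}{2}\left(H - 2V_-\right) + \frac{1}{2}\left(H - 12b^s\right) + \left(P^s - T^s + 6b^s\right).
\end{gather}
By subadditivity and Theorem \ref{theorem.comparison},
\begin{gather}
\Tr\left(P^s - \frac{C_s}{|x|^{2s}} + V\right)_- \leq \frac{1}{2}\Tr\left(H - 2V_-\right)_- + \frac{1}{2}\Tr\left(H - 12b^s\right)_- + 2\Tr\left(T - 2|B|\right)_-^s.
\end{gather}
All three operators on the right are spinless. By \eqref{HLT} with $\gamma = 1$, the first term is at most $K\int V_-^{1 + 3/(2s)}\,dx$.

For the other two terms let $\gamma \equiv (2r - 3)/(2s)$, so that $s\gamma + 3/2 = r$. The hypothesis on $r$ says precisely that $0 < \gamma \leq 1$, and so $\sum_j e_j \leq (\sum_j e_j^{\gamma})^{1/\gamma}$ for any numbers $e_j \geq 0$. Combining this with \eqref{HLT} and \eqref{LT}, respectively, we obtain
\begin{align}
\Tr\left(H - 12b^s\right)_- &\leq \left[\Tr\left(H - 12b^s\right)_-^{\gamma}\right]^{1/\gamma} \leq K\left(\int_{\R^3}b^r\,dx\right)^{1/\gamma},\\
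\Tr\left(T - 2|B|\right)_-^s &\leq \left[\Tr\left(T - 2|B|\right)_-^{s\gamma}\right]^{1/\gamma} \leq K\left(\int_{\R^3}|B|^r\,dx\right)^{1/\gamma}.
\end{align}
By \eqref{maximal}, $\int b^r\,dx \leq K\int |B|^r\,dx$. Since $1/\gamma = 2s/(2r - 3)$, this proves \eqref{main}.
\end{proof}

\end{document}
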